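\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Low regularity a priori estimate for KDNLS via the dissipation of a modified energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kishimoto and Tsutsumi proved an \emph{a priori} $H^s$ estimate, $s>1/4$, for small smooth solutions of the kinetic derivative nonlinear Schr\"odinger equation (KDNLS) on the line and on the circle.
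We give a short proof which works for every $s>0$.
It rests on a modified energy whose dissipation absorbs its own remainder term.
All estimates are made at a fixed time, and neither Strichartz estimates nor Fourier restriction norms are used.
\end{abstract}

\section{Introduction}

This article concerns the kinetic derivative nonlinear Schr\"odinger equation (KDNLS) on $\cM=\R$ or $\T:=\R/2\pi\Z$:
\begin{equation}\label{kdnls}
\partial_tu=i\partial_x^2u+\alpha\partial_x\big(|u|^2u\big)+\beta\partial_x\big(H(|u|^2)u\big),\qquad t\in(0,T),\quad x\in\cM .
\end{equation}
The constants $\alpha\in\R$ and $\beta<0$ are fixed, and $H$ is the Hilbert transformation, with symbol $-i\sgn\xi$ and $\sgn0=0$.
The sign of $\beta$ makes the equation dissipative, in the sense that smooth solutions satisfy
\begin{equation}\label{mass}
\frac{d}{dt}\|u\|_{L^2}^2=\beta\big\||u|^2\big\|_{\dot H^{1/2}}^2\leq0 .
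\end{equation}

Rial \cite{R02} used the dissipation to construct weak solutions in $L^2(\R)$.
On the circle, Kishimoto and Tsutsumi proved global well-posedness in $H^s$, first for small data and $s>1/2$ \cite{KT-wp}, and then for all data and $s>1/4$ \cite{KT-gauge}.
On the line, Kishimoto and Lee \cite{KL} proved global well-posedness in $H^2$.
The continuity of the solution map at the origin in \cite{KT-gauge} depends on a separate result, the main theorem of \cite{KT23}, which is the case $s>1/4$ of the statement below.
Our purpose is to give a simpler proof of that theorem.
The larger range of $s$ requires no additional work.

\begin{theorem}\label{thm:main}
Let $\cM=\R$ or $\T$, $\alpha\in\R$, $\beta<0$ and $s>0$.
There are constants $\delta,C>0$ with the following property.
For $0<T\leq1$, every solution $u\in C([0,T];H^\infty(\cM))$ of \eqref{kdnls} with $\|u(0)\|_{H^s}\leq\delta$ satisfies
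\[ \|u\|_{L^\infty([0,T];H^s)}\leq C\|u(0)\|_{H^s}. \]
\end{theorem}

The proof in \cite{KT23} adds a quartic correction to the squared Sobolev norm, in the manner of \cite{CKSTT,KoT}.
The derivative of this modified energy consists of a non-positive quartic term, which is discarded, and a sextic remainder.
The remainder is then estimated by the short-time Fourier restriction method of Ionescu, Kenig and Tataru \cite{IKT}, following the work of Guo \cite{G11} and Schippa \cite{S} for $\beta=0$.
This requires $U^p$-$V^p$ spaces, linear and bilinear Strichartz estimates, a trilinear estimate, and a long case analysis of six interacting frequencies.

We keep the non-positive term, and choose the correction so that this term contains a negative multiple of
\begin{equation}\label{def:D}
\cD(u):=\sum_{N\in2^{\Z}}N^{2s}\big\||P_Nu|^2\big\|_{\dot H^{1/2}}^2,
\end{equation}
where $P_N$ are the Littlewood-Paley projections.
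By the Sobolev inequality, $\cD(u)+\|u\|_{H^s}^4$ controls $\|u\|_X^4$ for an algebra $X\subset L^\infty$ on which $H$ is bounded.
The remainder is $O(\|u\|_X^4\|u\|_{H^s}^2)$, essentially by H\"older's inequality.
For small solutions it is therefore absorbed by the dissipation, up to an error $O(\|u\|_{H^s}^6)$.
The argument is the same on $\R$ and on $\T$.
Beyond elementary Fourier analysis, we quote only the Bernstein and Sobolev inequalities and the boundedness of $H$ on $L^r$ for $1<r<\infty$.

\begin{remark}
(i) The algebra behind our modified energy comes from \cite[Section~4.2]{KT23}.
This includes the positive divided difference $q$, the gain in its derivative along the diagonal, and the idea of subtracting a square so that the quartic multiplier vanishes at resonance.
The new steps are to split off \eqref{def:D} before taking the square root, and to use it to control the remainder.
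At the $H^1$ and $H^2$ levels, dissipation was already exploited for \emph{a priori} bounds in \cite{KT-gauge,KL}.
No result of these papers is assumed here.

(ii) Our $\delta$ depends on $\beta$, and the proof does not extend to the derivative NLS, $\beta=0$.
For that equation, \emph{a priori} estimates for $s>0$ were derived from complete integrability by Klaus and Schippa \cite{KS}.
\end{remark}

Section~\ref{sec:spaces} introduces the space $X$, deduces Theorem~\ref{thm:main} from the energy estimate, and describes the multipliers we use.
Section~\ref{sec:quad} contains the bounds for quadrilinear forms.
The modified energy is constructed and estimated in Section~\ref{sec:energy}.

\section{Function spaces, multipliers}\label{sec:spaces}

\subsection{Definition of function spaces}

All functions on $\cM$ below belong to $H^\infty=\bigcap_kH^k$, and implicit constants may depend on $s,\alpha,\beta$.
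We normalize the Fourier transform by $f(x)=\int\hat f(\xi)e^{ix\xi}\,d\xi$, where $d\xi$ is the counting measure on $\Z$ if $\cM=\T$.
We put $D:=-i\partial_x$, $\|f\|_{\dot H^s}:=\||D|^sf\|_{L^2}$ and $\|f\|_{H^s}^2:=\|f\|_{L^2}^2+\|f\|_{\dot H^s}^2$.
The letters $N,K$ denote elements of $2^{\Z}$.

\begin{definition}
Take a real even $\chi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and set
\[ \psi(\xi):=\chi(\xi)-\chi(2\xi),\qquad P_{\leq N}:=\chi(D/N),\qquad P_N:=\psi(D/N). \]
Given $s>0$, let $r:=4+2/s$, so that $r>4$ and $1/r<s/2$.
We write $X$ for the Besov space $B^{s/2}_{r,\infty}(\cM)$, with the norm
\[ \|f\|_X:=\|P_{\leq1}f\|_{L^r}+\sup_{N\geq2}N^{s/2}\|P_Nf\|_{L^r}. \]
\end{definition}

This norm is invariant under translations and complex conjugation.
With
\[ \cK:=\alpha+\beta H,\qquad F(u):=\cK(|u|^2)u, \]
the equation reads $\partial_tu=i\partial_x^2u+\partial_xF(u)$.
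We first recall some standard facts (cf.~\cite[Chapter~2]{BCD}).

\begin{lemma}\label{lem:X}
We have $\|f\|_{L^\infty}\lesssim\|f\|_X$.
For $Y=X$ and for $Y=H^s$, we have $\|Hf\|_Y\lesssim\|f\|_Y$ and
\begin{align}
\|fg\|_Y&\lesssim\|f\|_Y\|g\|_X+\|f\|_X\|g\|_Y,\label{product}\\
\|F(f)\|_Y&\lesssim\|f\|_X^2\|f\|_Y.\label{cubic}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from the Bernstein inequality and $1/r<s/2$.
The second follows from the boundedness of $H$ on $L^r$ and $L^2$.

Let $(\sigma,\rho)=(s/2,r)$ if $Y=X$, and $(\sigma,\rho)=(s,2)$ if $Y=H^s$.
Write $\Delta_1:=P_{\leq1}$ and $\Delta_N:=P_N$ for $N\geq2$.
In the telescoping sum
\[ fg=\Delta_1f\,\Delta_1g+\sum_{N\geq2}\big(\Delta_Nf\,P_{\leq N}g+P_{\leq N/2}f\,\Delta_Ng\big), \]
the term with index $N\geq1$ has its frequencies in $[-4N,4N]$.
Hence, for $K\geq1$,
\[ K^\sigma\|\Delta_K(fg)\|_{L^\rho}\lesssim\sum_{N\geq\max\{1,K/8\}}\Big(\frac KN\Big)^\sigma N^\sigma\big(\|\Delta_Nf\|_{L^\rho}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|\Delta_Ng\|_{L^\rho}\big). \]
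Since $\sigma>0$, Young's inequality in $\ell^\infty$ or $\ell^2$ gives \eqref{product}.
Repeated use of \eqref{product} and of the bound for $H$ gives \eqref{cubic}.
\end{proof}

The next lemma takes the place of the Strichartz estimates.

\begin{lemma}\label{lem:D}
We have $\|f\|_X^4\lesssim\|f\|_{H^s}^4+\cD(f)$.
\end{lemma}

\begin{proof}
The Sobolev inequality, and the bound $|\hat g(\xi)|\leq\|g\|_{L^1}$ for $|\xi|\leq1$, yield
\[ \|g\|_{L^{r/2}}\lesssim\|g\|_{H^{1/2}}\lesssim\|g\|_{L^1}+\|g\|_{\dot H^{1/2}}. \]
Taking $g=|P_Nf|^2$ with $N\geq2$, we obtain
\[ N^{2s}\|P_Nf\|_{L^r}^4\lesssim N^{2s}\|P_Nf\|_{L^2}^4+N^{2s}\big\||P_Nf|^2\big\|_{\dot H^{1/2}}^2\lesssim\|f\|_{H^s}^4+\cD(f). \]
Finally, $\|P_{\leq1}f\|_{L^r}\lesssim\|f\|_{L^2}$ by the Bernstein inequality.
\end{proof}

\subsection{Proof of the main theorem}

In Section~\ref{sec:energy} we verify \eqref{mass}, and we construct a real functional $E$ and a constant $c_0>0$ such that
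\begin{gather}
\big|E(f)-\|f\|_{H^s}^2\big|\lesssim\|f\|_{L^2}^2\|f\|_{H^s}^2,\label{E1}\\
\frac{d}{dt}E(u)+c_0\cD(u)\lesssim\|u\|_X^4\|u\|_{H^s}^2\label{E2}
\end{gather}
for all $f\in H^\infty$ and all smooth solutions $u$.
These facts imply Theorem~\ref{thm:main} as follows.

Put $E(t):=E(u(t))$.
By \eqref{mass}, $\|u(t)\|_{L^2}\leq\delta$ on $[0,T]$.
If $\delta$ is small, \eqref{E1} thus gives
\[ \tfrac12\|u(t)\|_{H^s}^2\leq E(t)\leq2\|u(t)\|_{H^s}^2 . \]
By \eqref{E2} and Lemma~\ref{lem:D}, there is $C_0=C_0(s,\alpha,\beta)$ such that
\[ E'(t)+c_0\cD(u(t))\leq C_0E(t)^3+C_0E(t)\cD(u(t)). \]
Decrease $\delta$ so that $6C_0\delta^2\leq c_0$ and $36C_0\delta^4\leq1$.
On any interval $[0,T']\subset[0,T]$ where $E\leq6\delta^2$, we then have $E'\leq E$, and consequently
\[ E(t)\leq eE(0)\leq2e\delta^2<6\delta^2 . \]
Since $E(0)\leq2\delta^2$, continuity shows that this holds on all of $[0,T]$.
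Therefore $\|u(t)\|_{H^s}^2\leq4e\|u(0)\|_{H^s}^2$, which is the assertion of the theorem.

\subsection{Homogeneous multipliers}

Our multipliers will be exactly homogeneous under dyadic dilations.
For this reason we shall only need qualitative, local information about them.

\begin{definition}
Let $\cA(\R^d)$ be the Banach algebra of functions $b(z)=\int e^{iy\cdot z}\,d\nu(y)$, where $\nu$ is a finite complex Borel measure on $\R^d$, normed by the total variation of $\nu$.
A function is \emph{of class $\cA$ at $z_0$} if it agrees near $z_0$ with an element of $\cA(\R^d)$.
For $\mu\in\R$, let $\cS^\mu(\R^d)$ be the set of functions $b$ which are of class $\cA$ at every $z_0\neq0$ and satisfy
\[ b(0)=0,\qquad b(2z)=2^\mu b(z). \]
\end{definition}

The norm of $\cA$ is invariant under translations and dilations, and $C_0^\infty\subset\cA$.
In particular, smooth functions are of class $\cA$.
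The class is preserved by sums and products.
It is also preserved by composition with linear maps $\R^{d'}\to\R^d$, as one sees by pushing the measure forward.
If $b$ is of class $\cA$ at each point of an open set $U$ and $\phi\in C_0^\infty(U)$, then $\phi b\in\cA$ by a partition of unity.
Every $b\in\cS^\mu$ is continuous away from the origin, so $|b(z)|\lesssim|z|^\mu$.

We need three more properties.
The second is a case of the Wiener-L\'evy theorem, and we include its classical proof.

\begin{lemma}\label{lem:A}
\begin{enumerate}
\item[(i)] If $b\in\cS^\mu$ and $\mu>0$, then $b$ is of class $\cA$ at the origin as well.
\item[(ii)] If $b$ is real and of class $\cA$ at $z_0$, and $b(z_0)>0$, then $b^{1/2}$ and $b^{-1/2}$ are of class $\cA$ at $z_0$.
\item[(iii)] Let $b(z,h)$ be $C^1$ near $(z_0,0)\in\R^{d-1}\times\R$, with $b(z,0)=0$.
If $\partial_hb$ is of class $\cA$ at $(z_0,0)$, then so is $b/h$, extended to $h=0$ by continuity.
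\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $g(z):=\psi(|z|)b(z)$ belongs to $\cA$.
The series $\sum_{N\leq1}N^\mu g(z/N)$ converges in $\cA$, and it equals $b(z)$ for $|z|\leq1$.

(ii) We may assume that $z_0=0$, $b(0)=1$ and $b(z)=\int e^{iy\cdot z}\,d\nu(y)$.
Choose $\phi\in C_0^\infty$ equal to $1$ near $0$, and write $\phi(z)=\int e^{iy\cdot z}w(y)\,dy$ with $w\in L^1$.
Then $g_\lambda(z):=\phi(z)(b(\lambda z)-1)$ satisfies
\[ \|g_\lambda\|_{\cA}\leq\int\|w(\cdot-\lambda y)-w\|_{L^1}\,d|\nu|(y)\to0\qquad(\lambda\to0). \]
For small $\lambda>0$, the binomial series for $(1+g_\lambda)^{\pm1/2}$ converges in $\cA$.
Its sum equals $b(\lambda z)^{\pm1/2}$ near $z=0$.

(iii) On a small ball centered at $(z_0,0)$ we have $\partial_hb(z,h)=\int e^{i(y\cdot z+\tau h)}\,d\nu(y,\tau)$ for some finite measure $\nu$.
On the same ball,
\[ \frac{b(z,h)}h=\int_0^1(\partial_hb)(z,\theta h)\,d\theta=\int_0^1\!\!\int e^{i(y\cdot z+\theta\tau h)}\,d\nu(y,\tau)\,d\theta . \]
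The right-hand side belongs to $\cA$: its measure is the image of $\nu\otimes d\theta$ under $(y,\tau,\theta)\mapsto(y,\theta\tau)$.
\end{proof}

\section{Quadrilinear estimates at a fixed time}\label{sec:quad}

Let $\Gamma:=\{\xi\in\R^4:\xi_1-\xi_2+\xi_3-\xi_4=0\}$.
We define $\cA(\Gamma)$ and $\cS^\mu(\Gamma)$ through any linear identification of $\Gamma$ with $\R^3$.
Integrals over $\Gamma$ are taken with respect to $d\xi_1d\xi_2d\xi_3$, so they are sums over lattice points if $\cM=\T$.
Any other three of the coordinates give the same measure.
For a multiplier $m$ on $\Gamma$, set
\[ \Lambda(m;f_1,\dots,f_4):=2\pi\int_\Gamma m(\xi)\big(\alpha-i\beta\sgn(\xi_1-\xi_2)\big)\hat f_1(\xi_1)\overline{\hat f_2(\xi_2)}\hat f_3(\xi_3)\overline{\hat f_4(\xi_4)}, \]
and abbreviate $\Lambda(m;f):=\Lambda(m;f,f,f,f)$.
The symbol of $\cK$ is built into this notation, so that
\[ \Lambda(1;f_1,\dots,f_4)=\int_{\cM}\cK(f_1\bar f_2)f_3\bar f_4\,dx . \]
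In this section, $J$ runs over the two-element subsets of $\{1,2,3,4\}$.

\begin{proposition}\label{prop:quad}
Let $s>0$.
If $m\in\cS^{2s-1}(\Gamma)$, then
\begin{equation}\label{quad1}
|\Lambda(m;f_1,\dots,f_4)|\lesssim_m\sum_J\prod_{j\in J}\|f_j\|_{H^s}\prod_{j\notin J}\|f_j\|_{L^2}.
\end{equation}
If $m\in\cS^{2s}(\Gamma)$, then
\begin{equation}\label{quad2}
|\Lambda(m;f_1,\dots,f_4)|\lesssim_m\sum_J\prod_{j\in J}\|f_j\|_{H^s}\prod_{j\notin J}\|f_j\|_X .
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{quad1}, consider the part of $\Gamma$ where $N\leq\max_j|\xi_j|<2N$.
On $\T$, only $N\geq1$ occurs.
In this region $|m|\lesssim N^{2s-1}$, and at each point there is a $J$ such that $|\xi_j|\geq N/3$ for both $j\in J$.
Fix the two frequencies with $j\notin J$ and apply the Cauchy-Schwarz inequality in the remaining variable.
Then integrate in the two fixed frequencies, using $\|\hat f\|_{L^1(|\xi|\leq2N)}\lesssim N^{1/2}\|f\|_{L^2}$.
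The region contributes at most a constant times
\[ \sum_JN^{2s}\prod_{j\in J}\|\hat f_j\|_{L^2(N/3\leq|\xi|\leq2N)}\prod_{j\notin J}\|f_j\|_{L^2}, \]
and the Cauchy-Schwarz inequality in $N$ gives \eqref{quad1}.
Since $s>0$ is arbitrary, this argument also shows that the integral defining $\Lambda$ converges absolutely whenever $f_j\in H^\infty$ and $|m|\lesssim|\xi|^\mu$ for some $\mu>-1$.
This justifies the interchanges of sums and integrals below.

We turn to \eqref{quad2}.
For every $J$ we have
\begin{equation}\label{holder}
|\Lambda(1;f_1,\dots,f_4)|\lesssim\prod_{j\in J}\|f_j\|_{L^2}\prod_{j\notin J}\|f_j\|_X .
\end{equation}
For $J=\{3,4\}$, this holds because $\|\cK(f_1\bar f_2)\|_{L^\infty}\lesssim\|f_1\|_X\|f_2\|_X$ by Lemma~\ref{lem:X}.
For $J=\{1,2\}$, move $\cK$ onto $f_3\bar f_4$, where it becomes $\alpha-\beta H$, and argue in the same way.
For all other $J$, bound the left-hand side by a constant times $\|f_1\bar f_2\|_{L^2}\|f_3\bar f_4\|_{L^2}$ and use $X\subset L^\infty$.

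We reduce \eqref{quad2} to \eqref{holder} by the usual separation of variables (cf.~\cite{CM}).
The open sets $U_J:=\{\xi\in\Gamma:\xi_j\neq0\text{ for }j\in J\}$ cover $\Gamma\setminus\{0\}$.
We can therefore write $\psi(|\xi|)=\sum_J\phi_J(\xi)$ on $\Gamma$ with $\phi_J\in C_0^\infty(U_J)$.
Then $m_J:=\phi_Jm\in\cA(\Gamma)$, and by homogeneity
\begin{equation}\label{separation}
m(\xi)=\sum_J\sum_NN^{2s}m_J(\xi/N),\qquad m_J(\xi)=\int_{\R^3}e^{i(y_1\xi_1-y_2\xi_2+y_3\xi_3)}\,d\nu_J(y),
\end{equation}
with finite measures $\nu_J$.
Choose $R>1$ such that $R^{-1}\leq|\xi_j|\leq R$ on $\operatorname{supp}\phi_J$ whenever $j\in J$.
Let $Q_N$ be the sharp Fourier projection onto $\{N/R\leq|\xi|\leq RN\}$.

Fix $J$ and $N$, and put $g_j:=Q_Nf_j$ for $j\in J$ and $g_j:=f_j$ otherwise.
Replacing $f_j$ by $g_j$ does not change the form with multiplier $m_J(\cdot/N)$.
Hence, by \eqref{separation} and \eqref{holder},
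\begin{align*}
&\big|\Lambda\big(m_J(\cdot/N);f_1,\dots,f_4\big)\big|\\
&\quad=\Big|\int\Lambda\big(1;g_1(\cdot+\tfrac{y_1}N),g_2(\cdot+\tfrac{y_2}N),g_3(\cdot+\tfrac{y_3}N),g_4\big)\,d\nu_J(y)\Big|\\
&\quad\lesssim_m\prod_{j\in J}\|Q_Nf_j\|_{L^2}\prod_{j\notin J}\|f_j\|_X .
\end{align*}
Multiply by $N^{2s}$ and sum.
Since $\sum_NN^{2s}\|Q_Nf\|_{L^2}^2\lesssim\|f\|_{H^s}^2$, the Cauchy-Schwarz inequality gives \eqref{quad2}.
\end{proof}

\section{Energy estimate}\label{sec:energy}

It remains to establish the following proposition, in which no smallness is assumed.

\begin{proposition}\label{prop:energy}
Let $s>0$.
There exist $c_0>0$ and a functional $E:H^\infty\to\R$ satisfying \eqref{E1} such that, for every solution $u\in C([0,T];H^\infty)$ of \eqref{kdnls}, the function $E(u(t))$ is $C^1$, and \eqref{mass} and \eqref{E2} hold.
\end{proposition}

By the equation, such a solution belongs to $C^1([0,T];H^\infty)$.

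\subsection{The derivative of the Sobolev norm}

For a real, symmetric, continuous function $b$ on $\R^2$ of polynomial growth, define
\[ B_b(x):=\iint b(\xi,\eta)\hat u(\xi)\overline{\hat u(\eta)}e^{i(\xi-\eta)x}\,d\xi\,d\eta . \]
This function is real, and it belongs to $H^\infty$ by Young's inequality.
On $\Gamma$ we write $k:=\xi_1-\xi_2$.
For two such symbols $b$ and $c$, the Plancherel theorem gives
\begin{equation}\label{pairing}
\Lambda\big(ik\,b(\xi_1,\xi_2)c(\xi_3,\xi_4);u\big)=\int_{\cM}(\partial_x\cK B_b)B_c\,dx .
\end{equation}
Since $\partial_x\cK=\alpha\partial_x+\beta|D|$, the case $b=c$ becomes
\begin{equation}\label{square}
\Lambda\big(ik\,b(\xi_1,\xi_2)b(\xi_3,\xi_4);u\big)=\beta\|B_b\|_{\dot H^{1/2}}^2\leq0 .
\end{equation}

Now let $\omega(\xi):=\xi|\xi|^{2s}$, and define
\begin{equation}\label{def:q}
q(\xi,\eta):=\int_0^1\omega'\big(\eta+\theta(\xi-\eta)\big)\,d\theta,\quad\text{so that}\quad(\xi-\eta)q(\xi,\eta)=\omega(\xi)-\omega(\eta).
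\end{equation}
The last identity implies $2\re(\bar u\,\partial_x|D|^{2s}u)=\partial_xB_q$.
The function $V:=\cK(|u|^2)=\cK B_1$ is real, and the linear part of the equation preserves the $\dot H^s$ norm.
Integrating by parts twice and using \eqref{pairing}, we find
\begin{equation}\label{dHs}
\begin{aligned}
\frac d{dt}\|u\|_{\dot H^s}^2&=2\re\int_{\cM}\partial_x(V\bar u)\,|D|^{2s}u\,dx=-\int_{\cM}V\partial_xB_q\,dx\\
&=\Lambda\big(ik\,q(\xi_3,\xi_4);u\big).
\end{aligned}
\end{equation}
The same computation applies to $s=0$, where $q\equiv1$.
Together with \eqref{square}, it proves \eqref{mass}.

\subsection{Construction of the modified energy}

The multiplier which produces $\cD$ is
\[ G(\xi_1,\xi_2,\xi_3,\xi_4):=\sum_NN^{2s}\prod_{j=1}^4\psi(\xi_j/N). \]
Indeed, $B_b=|P_Nu|^2$ for $b(\xi,\eta)=\psi(\xi/N)\psi(\eta/N)$, so \eqref{square} yields
\begin{equation}\label{GD}
\Lambda(ikG;u)=\beta\cD(u).
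\end{equation}
The sum defining $G$ is locally finite on $\R^4\setminus\{0\}$.
Thus $G$ is smooth there, and $G\in\cS^{2s}(\R^4)$.

Since $\omega'(\xi)=(2s+1)|\xi|^{2s}$, the function $q$ is continuous, symmetric, homogeneous of degree $2s$, and positive away from the origin.
By compactness of the annulus $\{1\leq|(\xi,\eta)|\leq2\}$ and dyadic homogeneity, we can fix $\varepsilon>0$ such that $\varepsilon G(\xi,\eta,\eta,\xi)\leq\frac12q(\xi,\eta)$ on $\R^2$.
Define the real symmetric symbol
\[ p(\xi,\eta):=\sqrt{q(\xi,\eta)-\varepsilon G(\xi,\eta,\eta,\xi)}, \]
and define $n$ on $\Gamma$ by the decomposition
\begin{equation}\label{def:n}
q(\xi_3,\xi_4)=p(\xi_1,\xi_2)p(\xi_3,\xi_4)+\varepsilon G(\xi)+n(\xi).
\end{equation}
Then \eqref{dHs}, \eqref{square} and \eqref{GD} give
\begin{equation}\label{dHs2}
\frac d{dt}\|u\|_{\dot H^s}^2=\beta\|B_p\|_{\dot H^{1/2}}^2+\varepsilon\beta\cD(u)+\Lambda(ikn;u).
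\end{equation}

To remove the last term, we use the coordinates $(\xi_3,\xi_4,h)$ on $\Gamma$ given by $\xi_1=\xi_4+h$, $\xi_2=\xi_3+h$.
In these coordinates the resonance function is
\begin{equation}\label{resonance}
\xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2=2h(\xi_4-\xi_3)=2hk .
\end{equation}

\begin{lemma}\label{lem:m}
There exists $m\in\cS^{2s-1}(\Gamma)$ such that $n=2hm$.
\end{lemma}

\begin{proof}
Write $\partial:=\partial_\xi+\partial_\eta$ for the derivative along the diagonal of $\R^2$.
We first check that, away from the origin, $q$ is $C^1$ and both $q$ and $\partial q$ are of class $\cA$.
Near a nonzero point of the diagonal, $q$ is smooth by \eqref{def:q}.
Off the diagonal,
\[ q=\frac{\omega(\xi)-\omega(\eta)}{\xi-\eta},\qquad\partial q=\frac{\omega'(\xi)-\omega'(\eta)}{\xi-\eta}. \]
Here $\omega\in C^1(\R)$, and by Lemma~\ref{lem:A}~(i) both $\omega\in\cS^{2s+1}(\R)$ and $\omega'\in\cS^{2s}(\R)$ are of class $\cA$ at every point.
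This proves the claim about $q$.

Away from the origin, $G$ is smooth and $p^2\geq q/2>0$.
Hence $p$ is $C^1$ there, and by Lemma~\ref{lem:A}~(ii) both $p$ and $\partial p=(2p)^{-1}\partial(p^2)$ are of class $\cA$ there.
In particular $q\in\cS^{2s}(\R^2)$ and $p\in\cS^s(\R^2)$.
By Lemma~\ref{lem:A}~(i), $q$ and $p$ are of class $\cA$ at the origin too.
It now follows from \eqref{def:n} that $n\in\cS^{2s}(\Gamma)$.
Thus $m:=n/(2h)$ is of class $\cA$ wherever $h\neq0$.

On $\{h=0\}$ we have $(\xi_1,\xi_2)=(\xi_4,\xi_3)$, so $n=0$ by the definition and the symmetry of $p$.
At a nonzero point of this plane, neither $(\xi_1,\xi_2)$ nor $(\xi_3,\xi_4)$ is zero.
Therefore $n$ is $C^1$ near that point, and
\[ \partial_hn=-(\partial p)(\xi_1,\xi_2)\,p(\xi_3,\xi_4)-\varepsilon(\partial_{\xi_1}+\partial_{\xi_2})G \]
is of class $\cA$ there.
By Lemma~\ref{lem:A}~(iii), $m$ extends continuously to $\Gamma\setminus\{0\}$, and the extension is of class $\cA$ at every point of this set.
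The relation $m(2\xi)=2^{2s-1}m(\xi)$ extends by continuity, and we set $m(0):=0$.
\end{proof}

With this multiplier, the modified energy is
\[ E(f):=\|f\|_{H^s}^2+\re\Lambda(m;f). \]
The estimate \eqref{E1} is a special case of \eqref{quad1}.

\subsection{Estimate on the remainder term}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
We have already obtained \eqref{mass} and \eqref{E1}.
By \eqref{quad1}, $\Lambda(m;\cdot,\cdot,\cdot,\cdot)$ is a bounded real-multilinear form on $H^s$.
Hence $E(u(t))$ is $C^1$ and the Leibniz rule applies.
Write $F=F(u)$, so that $\partial_t\hat u=-i\xi^2\hat u+i\xi\hat F$.
By \eqref{resonance} and Lemma~\ref{lem:m},
\begin{equation}\label{dLambda}
\frac d{dt}\Lambda(m;u)=\Lambda(-2ihkm;u)+\cR=-\Lambda(ikn;u)+\cR,
\end{equation}
where
\begin{align*}
\cR:={}&\Lambda(i\xi_1m;F,u,u,u)-\Lambda(i\xi_2m;u,F,u,u)\\
&+\Lambda(i\xi_3m;u,u,F,u)-\Lambda(i\xi_4m;u,u,u,F).
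\end{align*}
Adding \eqref{mass}, \eqref{dHs2} and \eqref{dLambda} and taking real parts, we arrive at
\[ \frac d{dt}E(u)+|\beta|\Big(\big\||u|^2\big\|_{\dot H^{1/2}}^2+\|B_p\|_{\dot H^{1/2}}^2+\varepsilon\cD(u)\Big)=\re\cR . \]
Each multiplier $i\xi_jm$ belongs to $\cS^{2s}(\Gamma)$.
Therefore \eqref{quad2} and \eqref{cubic} give
\[ |\cR|\lesssim\|F\|_{H^s}\|u\|_{H^s}\|u\|_X^2+\|F\|_X\|u\|_X\|u\|_{H^s}^2\lesssim\|u\|_X^4\|u\|_{H^s}^2 . \]
This proves \eqref{E2} with $c_0=\varepsilon|\beta|$.
The proofs of the proposition and of Theorem~\ref{thm:main} are complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD}
H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CM}
R.~Coifman and Y.~Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem{CKSTT}
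J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{A refined global well-posedness result for Schr\"odinger equations with derivative}, SIAM J. Math. Anal. \textbf{34} (2002), 64--86.

\bibitem{G11}
Z.~Guo, \emph{Local well-posedness and a priori bounds for the modified Benjamin-Ono equation}, Adv. Differential Equations \textbf{16} (2011), 1087--1137.

\bibitem{IKT}
A.~D.~Ionescu, C.~E.~Kenig and D.~Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. \textbf{173} (2008), 265--304.

\bibitem{KL}
N.~Kishimoto and K.~Lee, \emph{Local and global well-posedness for the kinetic derivative NLS on $\R$}, arXiv:2507.20271.

\bibitem{KT-wp}
N.~Kishimoto and Y.~Tsutsumi, \emph{Well-posedness of the Cauchy problem for the kinetic DNLS on $\mathbf{T}$}, arXiv:2108.13001.

\bibitem{KT-gauge}
N.~Kishimoto and Y.~Tsutsumi, \emph{Gauge transformation for the kinetic derivative nonlinear Schr\"odinger equation on the torus}, arXiv:2303.17359.

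\bibitem{KT23}
N.~Kishimoto and Y.~Tsutsumi, \emph{Low regularity a priori estimate for KDNLS via the short-time Fourier restriction method}, Adv. Contin. Discrete Models \textbf{2023}, Paper No.~10; extended version, arXiv:2303.17360.

\bibitem{KS}
F.~Klaus and R.~Schippa, \emph{A priori estimates for the derivative nonlinear Schr\"odinger equation}, Funkcial. Ekvac. \textbf{65} (2022), 329--346.

\bibitem{KoT}
H.~Koch and D.~Tataru, \emph{A priori bounds for the 1D cubic NLS in negative Sobolev spaces}, Int. Math. Res. Not. (2007); arXiv:math/0612717.

\bibitem{R02}
D.~Rial, \emph{Weak solutions for the derivative nonlinear Schr\"odinger equation}, Nonlinear Anal. \textbf{49} (2002), 149--158.

\bibitem{S}
R.~Schippa, \emph{On a priori estimates and existence of periodic solutions to the modified Benjamin-Ono equation below $H^{1/2}(\T)$}, arXiv:1704.07174.

\end{thebibliography}

\end{document}
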